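\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\eps{\varepsilon}
\def\d{{\,\rm d}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Sharp Hardy--Sobolev interpolation inequalities]{Sharp Hardy--Sobolev interpolation inequalities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp constant and all optimizers of the Sobolev inequality refined by a translated Hardy term, in all sufficiently large dimensions. The optimizers are radial and explicit, also at the endpoint exponent, which answers a question of Dietze and Nam in these dimensions. In dimension four, no radial function is optimal at the endpoint. The main step is the solution of a repulsive Hardy--Sobolev problem for every coupling constant, with the exact threshold for the existence of optimizers.
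\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and $2^*=2d/(d-2)$. The sharp Sobolev inequality \cite{Aubin76,Talenti} reads
\begin{equation}\label{eq:Sob}
\int_{\R^d}|\nabla u|^2\ge S_d\|u\|_{L^{2^*}}^2,\qquad S_d=\frac{d(d-2)}4|\mathbb S^d|^{2/d}.
\end{equation}
Its optimizers, called bubbles, are the multiples, translates and dilates of $(1+|x|^2)^{-(d-2)/2}$. Refinements of \eqref{eq:Sob}, in which part of the gradient term is replaced by a weaker norm with the same invariances, go back to G\'erard, Meyer and Oru \cite{GMO} and are a standard tool in compactness arguments. This article concerns the refinement
\begin{equation}\label{eq:main}
\left(\int_{\R^d}|\nabla u|^2\right)^{\theta}\left(\sup_{y\in\R^d}\int_{\R^d}\frac{|u(x)|^2}{|x-y|^2}\d x\right)^{1-\theta}\ge C\|u\|_{L^{2^*}}^2,\quad\forall u\in\dot H^1(\R^d),
\end{equation}
where $1-2/d\le\theta<1$. It follows from the Morrey space inequality of Palatucci and Pisante \cite{PP}. Dietze and Nam \cite{DN} strengthened it for $d=3$ and solved a related radial problem; see \cite{DDLL} for higher order versions. They asked whether \eqref{eq:main} has optimizers at the endpoint $\theta=1-2/d$, and whether these are radial. To our knowledge, the best constant in \eqref{eq:main} has not been determined for any $d$ and $\theta$.

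Our answer involves Terracini's functions \cite{Terracini}
\begin{equation}\label{eq:ueta}
u_\eta(x)=\big(|x|^{1-\eta}+|x|^{1+\eta}\big)^{-(d-2)/2},\qquad\eta\ge1,
\end{equation}
and, for $d\ge4$, the numbers
\begin{equation}\label{eq:const}
\eta_\theta=\sqrt{\frac{d-1}{d\theta-1}},\qquad
C_{d,\theta}=S_d\,\theta^\theta\,\eta_\theta^{2-2/d}\left(\frac{4(d\theta-1)}{d(d-2)^2}\right)^{1-\theta}.
\end{equation}

\begin{theorem}[Sharp constant and optimizers]\label{thm:1}
There is a $d_0$ such that for all $d\ge d_0$ and $1-2/d\le\theta<1$, the best constant in \eqref{eq:main} is $C_{d,\theta}$. The optimizers are exactly the functions
$$c\,u_{\eta_\theta}(b(x-y)),\qquad c\in\mathbb C\setminus\{0\},\quad b>0,\quad y\in\R^d.$$
In particular, at the endpoint optimizers exist and are radial, with $\eta_\theta^2=(d-1)/(d-3)$.
\end{theorem}

\begin{remark}
Rearrangement is of no use here, since it increases the Hardy term. Indeed, the optimizers vanish at their centre. Moreover, as noted in \cite{DN}, any number of distant copies of an optimizer is almost optimal at the endpoint. Thus near-optimality does not imply closeness to an optimizer.
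\end{remark}

We deduce Theorem \ref{thm:1} from a stronger result. For $\gamma\ge0$, let $S(\gamma)$ be the best constant in
\begin{equation}\label{eq:lin}
\int_{\R^d}|\nabla u|^2+\gamma\sup_{y\in\R^d}\int_{\R^d}\frac{|u(x)|^2}{|x-y|^2}\d x\ge S(\gamma)\|u\|_{L^{2^*}}^2 .
\end{equation}
If the centre $y$ is fixed instead, a bubble can move away from it. The best constant is then $S_d$, and for $\gamma>0$ it is not attained \cite{CW}.

\begin{theorem}[Repulsive Hardy--Sobolev inequality]\label{thm:2}
For all $d\ge d_0$ and $\gamma>0$,
\begin{equation}\label{eq:Sgamma}
S(\gamma)=S_d\,\min_{k\in\N}\ k^{2/d}\left(1+\frac{4\gamma}{k(d-2)^2}\right)^{(d-1)/d}.
\end{equation}
Optimizers of \eqref{eq:lin} exist if and only if
$$\gamma\le\gamma_c:=\frac{(d-2)^2}{2}\,\frac{2^{2/(d-1)}-1}{2-2^{2/(d-1)}}.$$
In that case they are exactly the nonzero multiples, translates and dilates of $u_\eta$, where $\eta^2=1+4\gamma/(d-2)^2$.
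\end{theorem}

\begin{remark}
The integer $k$ counts identical bubbles that are infinitely far apart and share the coupling equally. At $\gamma_c$, one bubble and two bubbles tie. The same picture was recently proved for the liquid drop model in $\R^3$ by Chodosh and Gianocca \cite{CG}, by different methods.
\end{remark}

\begin{remark}
Theorem \ref{thm:2} has a spectral form. If $W\ge0$ and $\|W\|_{L^{d/2}}\le S(\gamma)$, then there is a measure $\mu\ge0$ of mass at most $\gamma$ such that
$$-\Delta+|x|^{-2}*\mu-W\ge0,$$
and the bound on $W$ is optimal. To see this, write the second term in \eqref{eq:lin} as a maximum over $\mu$, and use H\"older's inequality, convexity in $|u|^2$ and the minimax theorem \cite{Fan}. This is a nonradial counterpart of the criteria of Glaser, Martin, Grosse and Thirring \cite{GMGT} for the absence of bound states.
\end{remark}

Some restriction on the dimension is needed in Theorem \ref{thm:1}.

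\begin{theorem}[Symmetry breaking]\label{thm:3}
Let $d=4$ and $1/2\le\theta<17/32$. Then the best constant in \eqref{eq:main} is strictly smaller than $C_{4,\theta}$, which is the best constant among radial functions. If $\theta>1/2$, optimizers exist, and none of them is radial about any point.
\end{theorem}

\begin{remark}
For nearly radial functions, \eqref{eq:lin} requires a gain of a factor $\eta^{-2}$ in the angular part of the energy in \eqref{eq:Sob}. Barycentre conditions \cite{Aubin79,WYY} gain only $2^{-2/d}$, which is not enough at the endpoint. We use instead the stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.

The main difficulty is to show that an optimizer is nearly radial. We first compare it with the two pieces obtained by cutting it, an idea familiar from the liquid drop model \cite{LO,FKN}. In high dimensions this yields a weak Poincar\'e inequality for the measure $u^2\d x$. We then compare it with its evolution under the heat flow, which produces a centre. The combination of a Poincar\'e inequality with the heat flow is inspired by Fathi, Indrei and Ledoux \cite{FIL}.
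\end{remark}

\begin{remark}
We have not computed $d_0$. We do not decide the symmetry question for $d=3$ or $5\le d<d_0$, nor existence at the endpoint for $d<d_0$. The stronger three-dimensional inequality of \cite{DN} is not treated here.
\end{remark}

Section \ref{sec:radial} deals with radial and nearly radial functions. The three theorems are proved in Section \ref{sec:general}.

\section{Radial and nearly radial case}\label{sec:radial}

From now on $d\ge4$, $a=(d-2)/2$ and $q=2^*=2+2/a$. We write
$$A(u)=\int|\nabla u|^2,\quad\Phi_u(y)=\int\frac{|u(x)|^2}{|x-y|^2}\d x,\quad B(u)=\sup_y\Phi_u(y),\quad P(u)=\int|u|^q.$$
Hardy's inequality says that $a^2B(u)\le A(u)$. Hence $B$ is continuous on $\dot H^1$, and by density $\Phi_u$ is continuous and vanishes at infinity. We denote by $A_\perp(u)$ the squared $L^2$ norm of the component of $\nabla u$ orthogonal to $x$.

\subsection{Radial functions}
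For $\gamma\ge0$ put
$$\eta=\sqrt{1+\gamma/a^2},\qquad n(\gamma)=\eta^{d-1}.$$
We use the classical change of variables (cf.\ \cite{GMGT,Terracini})
\begin{equation}\label{eq:uvw}
u(r\omega)=r^{-a}v(\log r,\omega),\qquad w(r\omega)=r^{-a}v(\eta^{-1}\log r,\omega),\qquad\omega\in\mathbb S^{d-1}.
\end{equation}
With integrals over $\R\times\mathbb S^{d-1}$, we have $\Phi_u(0)=\int|v|^2$, $P(u)=\int|v|^q$ and
$$A_\perp(u)=\int|\nabla_\omega v|^2,\qquad A(u)=\int|\partial_sv|^2+A_\perp(u)+a^2\Phi_u(0).$$
Let $D(w)=A(w)-S_dP(w)^{2/q}\ge0$. Rescaling $s$ gives
\begin{equation}\label{eq:identity}
A(u)+\gamma\Phi_u(0)-S_d\,n(\gamma)^{2/d}P(u)^{2/q}=\eta\big[D(w)-(1-\eta^{-2})A_\perp(w)\big].
\end{equation}
If $u$ is radial, then $A_\perp(w)=0$. Also $B(u)=\Phi_u(0)$, because $|x|^{-2}$ is superharmonic for $d\ge4$. Therefore
\begin{equation}\label{eq:radial}
A(u)+\gamma B(u)\ge S_d\,n(\gamma)^{2/d}P(u)^{2/q}\qquad\text{for radial }u,
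\end{equation}
with equality exactly for the multiples of dilates of $u_\eta$.

Products and sums are related by
\begin{equation}\label{eq:AMGM}
A^\theta B^{1-\theta}=\theta^\theta(1-\theta)^{1-\theta}\min_{\gamma>0}\gamma^{\theta-1}(A+\gamma B).
\end{equation}
The function $\gamma^{\theta-1}n(\gamma)^{2/d}$ has a unique minimum, at $\gamma_\theta=a^2(\eta_\theta^2-1)$, and
\begin{equation}\label{eq:Ctheta}
C_{d,\theta}=\theta^\theta(1-\theta)^{1-\theta}S_d\,\gamma_\theta^{\theta-1}n(\gamma_\theta)^{2/d}.
\end{equation}
So among radial functions the best constant in \eqref{eq:main} is $C_{d,\theta}$, and the optimizers are the multiples of dilates of $u_{\eta_\theta}$.

\subsection{Nearly radial functions}
We use the following result \cite[Theorem 1.1]{DEFFL}. There is a universal $\beta>0$ such that, for all $d\ge3$ and all real $w\in\dot H^1(\R^d)$,
\begin{equation}\label{eq:DEFFL}
D(w)\ge\frac\beta d\,\inf_gA(w-g),
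\end{equation}
where $g$ runs over the real multiples of bubbles.

\begin{proposition}\label{prop:local}
For every $M>0$ there is an $\eps>0$ with the following property. Let $d\ge1/\eps$ and $0<\gamma\le Md$. Assume that $u\in\dot H^1(\R^d)$ is nonnegative and nonzero, that
\begin{equation}\label{eq:centred}
\int u^2\frac{x}{|x|^3}\d x=0,\qquad a^2\Phi_u(0)\ge(1-\eps)A(u),
\end{equation}
and that the left side of \eqref{eq:identity} is at most zero. Then $u$ is a multiple of a dilate of $u_\eta$.
\end{proposition}

\begin{proof}
The constants $c,C>0$ depend only on $M$, and $\eps$ is small. Let $w$ be as in \eqref{eq:uvw} and put $\Theta=A_\perp(w)$. The first condition in \eqref{eq:centred} says that $\int v^2\omega=0$, so it also holds for $w$. Since $\eta^2\le1+C/d$, we obtain from \eqref{eq:identity} and \eqref{eq:centred}
\begin{equation}\label{eq:Theta}
D(w)\le\frac Cd\,\Theta,\qquad\Theta=\eta A_\perp(u)\le\eta\eps A(u)\le2\eps A(w).
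\end{equation}
If $\Theta=0$, then $w$ is a radial bubble and we are done. We assume $\Theta>0$ and derive a contradiction.

By \eqref{eq:DEFFL} there is a bubble $g$ with $A(w-g)\le C\Theta\le C\eps A(w)$. It is positive, since otherwise $A(w-g)\ge A(w)$. After a dilation and a multiplication by a constant,
$$g(x)=|\mathbb S^d|^{-1/2}\Big(\frac2{1+|\xi|^2}\Big)^a,\qquad\xi=x-z,$$
for some $z\in\R^d$. Put $\lambda=a(a+1)$ and
$$\langle F\rangle=\int F\,\frac{4g^2}{(1+|\xi|^2)^2}\d x,\qquad\mathcal E(F)=\int g^2|\nabla F|^2\d x .$$
Thus $\langle\cdot\rangle$ is the average over $\mathbb S^d$ in stereographic coordinates, and
$$A(gF)=\mathcal E(F)+\lambda\langle F^2\rangle,\qquad S_dP(gF)^{2/q}=\lambda\langle|F|^q\rangle^{2/q}.$$
Write $w=gf$ and $A(w-g)=\lambda\nu^2$ with $\nu\ge0$. As $A(g)=\lambda$, we have
\begin{equation}\label{eq:nu}
A(w)\le4\lambda,\qquad\lambda\nu^2\le C\Theta\le C\eps\lambda .
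\end{equation}

\step{Step 1: Bound on $\mathcal E(f)$.} We truncate in the spirit of \cite{DEFFL}. Let $\alpha=q-2\le1$ and $h(s)=\frac2q(s^q-1)-(s^2-1)$. For $s\ge0$,
\begin{equation}\label{eq:h}
h(s)\le C\alpha(s-1)^2+(s-2)_+^q-(s-2)_+^2 .
\end{equation}
For $s\le3$ this follows from $h(1)=h'(1)=0$, $h''\le C\alpha$, and $t^2-t^q\le\alpha$ on $[0,1]$. For $s\ge3$ it follows from $h(s)\le s^q-s^2+\alpha$ and $(t^q-t^2)'\le3\alpha t^2$ on $[1,\infty)$.

Let $\rho=(f-2)_+$. By Sobolev's inequality, $\langle\rho^q\rangle^{1/q}\le\langle|f-1|^q\rangle^{1/q}\le\nu\le1$, and hence
$$\lambda\langle\rho^q\rangle\le\nu^{\alpha}\lambda\langle\rho^q\rangle^{2/q}\le\nu^\alpha\mathcal E(f)+\lambda\langle\rho^2\rangle .$$
The concavity of $t^{2/q}$ and \eqref{eq:h} now give
$$D(w)\ge\mathcal E(f)-\lambda\langle h(f)\rangle\ge(1-\nu^\alpha)\mathcal E(f)-C\lambda\nu^2/d .$$
Since $\nu^2\le C\eps$ and $d\ge1/\eps$, we have $d(1-\nu^\alpha)\ge c\log(1/\eps)$. With \eqref{eq:Theta} and \eqref{eq:nu} we conclude that
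\begin{equation}\label{eq:Ef}
\mathcal E(f)\le\frac{C\Theta}{\log(1/\eps)} .
\end{equation}

\step{Step 2: Bound on $z$.} We claim that
\begin{equation}\label{eq:z}
|z|\le C\nu(\nu+d^{-1/2}).
\end{equation}
Assume $z\neq0$ and let $\zeta=z\cdot x/(|z||x|)$. The component of $\nabla g$ orthogonal to $x$ has length
\begin{equation}\label{eq:gperp}
2a|z|\sqrt{1-\zeta^2}\,\frac{g}{1+|\xi|^2}.
\end{equation}
Moreover $1-\zeta^2=|\xi'|^2/|x|^2$, where $\xi'$ is the component of $\xi$ orthogonal to $z$. For large $d$, the set $\{1/2\le|\xi'|\le|\xi|\le2\}$ has $\langle\cdot\rangle$-measure at least $1/2$. Hence
$$\frac{c\lambda|z|^2}{(1+|z|)^2}\le a^2|z|^2\langle1-\zeta^2\rangle=A_\perp(g)\le2\Theta+2\lambda\nu^2\le C\eps\lambda ,$$
and so $|z|\le1$.

Let $\|F\|_H^2=\int F^2/|x|^2$. By Hardy's inequality, $\|g\|_H\le C$ and $\|w-g\|_H\le C\nu$. We have
$$\Delta\zeta=-\frac{(d-1)\zeta}{|x|^2},\qquad\Delta\zeta^2=\frac{2(1-d\zeta^2)}{|x|^2},\qquad\nabla\zeta\cdot\nabla g^2=\frac{4a|z|(1-\zeta^2)g^2}{|x|(1+|\xi|^2)} .$$
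Integration by parts yields
\begin{gather*}
(d-1)\int\frac{\zeta g^2}{|x|^2}=a|z|\Big\langle\frac{(1-\zeta^2)(1+|\xi|^2)}{|x|}\Big\rangle\ge c\,d\,|z|,\\
d\|\zeta g\|_H^2-\|g\|_H^2=\int\zeta\,\nabla\zeta\cdot\nabla g^2\le2a|z|\,\|\zeta g\|_H .
\end{gather*}
The second line gives $\|\zeta g\|_H\le|z|+Cd^{-1/2}$. Since $\int\zeta w^2/|x|^2=0$, the first line gives
$$c|z|\le2\|\zeta g\|_H\|w-g\|_H+\|w-g\|_H^2\le C\nu(|z|+d^{-1/2})+C\nu^2 .$$
This proves \eqref{eq:z}, as $\nu$ is small.

\step{Step 3: Conclusion.} By \eqref{eq:gperp}, followed by \eqref{eq:nu}, \eqref{eq:Ef} and \eqref{eq:z},
$$\Theta\le2\mathcal E(f)+2a^2|z|^2\langle f^2\rangle\le C\Big(\frac1{\log(1/\eps)}+\eps\Big)\Theta .$$
This is impossible for small $\eps$.
\end{proof}

\section{General case}\label{sec:general}

\subsection{Separated bubbles}
Let $N(\gamma)=(S(\gamma)/S_d)^{d/2}\ge1$. By Hardy's inequality, $N$ is continuous. For any $f_1,\dots,f_k\in\dot H^1$,
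\begin{equation}\label{eq:far}
\sum_jA(f_j)+\gamma\max_jB(f_j)\ge S(\gamma)\Big(\sum_jP(f_j)\Big)^{2/q}.
\end{equation}
Indeed, by density we may take $f_j\in C_c^\infty$, and then apply \eqref{eq:lin} to a sum of translates whose mutual distances tend to infinity. Choosing each $f_j$ to be the radial optimizer for the coupling $\gamma/k$, we get
\begin{equation}\label{eq:upper}
N(\gamma)\le\bar n(\gamma):=\min_{k\in\N}k\,n(\gamma/k).
\end{equation}

\begin{lemma}\label{lem:cc}
{\rm(i)} For every $\gamma>0$, either \eqref{eq:lin} has an optimizer, or $N(\gamma)\ge N(\gamma_1)+N(\gamma_2)$ for some $\gamma_1,\gamma_2\ge0$ with $\gamma_1+\gamma_2=\gamma$.

{\rm(ii)} If $1-2/d<\theta<1$, then \eqref{eq:main} has an optimizer.
\end{lemma}

\begin{proof}
Let $(f_i)$ be bounded in $\dot H^1$ with $P(f_i)=1$. After translations, dilations and passing to a subsequence, $f_i\to f\ne0$ weakly and almost everywhere \cite{Gerard,PP}. With $g_i=f_i-f$, we have
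\begin{equation}\label{eq:BL}
\begin{gathered}
A(f_i)=A(f)+A(g_i)+o(1),\qquad1=P(f)+P(g_i)+o(1),\\
B(f_i)\ge\max\{B(f),B(g_i)\}+o(1).
\end{gathered}
\end{equation}
The second relation is the Brezis--Lieb lemma \cite{BL}. The third holds because $\int|fg_i||x-y|^{-2}\d x\to0$ uniformly in $y$. By Hardy's inequality it suffices to check this for $f\in C_c^\infty$. It then follows from H\"older's inequality, since $g_i\to0$ in $L^r_{\rm loc}$ for $d/(d-2)<r<q$.

(i) Take a minimizing sequence and let $P_1=P(f)$, $P_2=1-P_1$. If $P_2=0$, then $f$ is an optimizer. Otherwise \eqref{eq:BL} gives, whenever $\gamma_1+\gamma_2=\gamma$,
$$N(\gamma)^{2/d}\ge\sum_{j=1}^2P_j\Big(\frac{N(\gamma_j)}{P_j}\Big)^{2/d},\qquad\text{so that}\qquad N(\gamma)\ge\min_j\frac{N(\gamma_j)}{P_j}.$$
For $\gamma_1=0$ the minimum must be attained at $j=1$, and for $\gamma_2=0$ at $j=2$. By continuity the two ratios agree for some splitting. Their common value is then $N(\gamma_1)+N(\gamma_2)$.

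(ii) Along a minimizing sequence with $P=1$, the ratio $A/B$ is bounded, by the endpoint case of \eqref{eq:main}. Hence $A$ is bounded. Pass to a subsequence along which $t=\lim A(f)/A(f_i)\in(0,1]$ exists. Applying the sharp form of \eqref{eq:main} to $f$ and $g_i$ and using \eqref{eq:BL}, we find $1\le t^{\theta q/2}+(1-t)^{\theta q/2}$. Since $\theta q/2>1$, we get $t=1$, so the convergence is strong.
\end{proof}

\subsection{Optimizers are nearly radial}
The following proposition is the core of the proof.

\begin{proposition}\label{prop:global}
There are universal constants $M$ and $C$ such that the following holds for all large $d$. If $\gamma>0$ and $u\ge0$ is an optimizer of \eqref{eq:lin}, then $\gamma\le Md$, and a translate of $u$ satisfies \eqref{eq:centred} with $\eps=Cd^{-1/18}$.
\end{proposition}

\begin{proof}
All constants $c,C,R_0,\dots$ below are independent of $d$, $\gamma$ and $u$, and $d$ is large. We write $A,B,P$ for $A(u),B(u),P(u)$.

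\step{Step 1: Normalization and first bounds.} Multiply $u$ by a constant so that $A+\gamma B=a^2P$. Then
$$S(\gamma)=a^2P^{2/d},\qquad P=N(\gamma)Z\ge Z,\qquad Z:=(S_d/a^2)^{d/2}.$$
We think of $Z$ as the mass of one bubble. If $\omega_d$ is the volume of the unit ball, then $C^{-d}\omega_d\le Z\le C^d\omega_d$.

Applying \eqref{eq:far} with $f_1=f_2=u$ gives $2A+\gamma B\ge2^{1-2/d}a^2P$. Therefore
\begin{equation}\label{eq:gB}
\gamma B\le\frac4d\,a^2P\le dP,\qquad A\ge\Big(1-\frac4d\Big)a^2P .
\end{equation}
By Hardy's inequality, $B\le P$. By \eqref{eq:upper} with $k=\lceil\gamma/d\rceil$, $N(\gamma)\le C(1+\gamma/d)$. Thus $(1+\gamma/d)B\le2P\le C(1+\gamma/d)Z$, that is,
\begin{equation}\label{eq:B}
B\le CZ .
\end{equation}

For $0\le\varphi\in\dot H^1$ and $t>0$, we have $B((u-t\varphi)_+)\le B$ and $A((u-t\varphi)_+)\le A(u-t\varphi)$. Inserting $(u-t\varphi)_+$ in \eqref{eq:lin} and letting $t\to0$, we obtain
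\begin{equation}\label{eq:sub}
-\Delta u\le a^2u^{q-1}
\end{equation}
in the weak sense. The Brezis--Kato iteration \cite{BK} applies to nonnegative subsolutions and gives $u\in L^r$ for $q\le r<\infty$. Hence $u\le a^2(-\Delta)^{-1}u^{q-1}$ is bounded. After a dilation $u\mapsto b^au(b\,\cdot)$, which preserves all of the above, $\|u\|_\infty=1$. In particular $u^q\le u^2$.

Let $\chi$ be a bounded Lipschitz function with compactly supported gradient, and let $F_\chi=Z^{-1}\int_{\{\chi\ne0\}}u^q$. Testing \eqref{eq:sub} with $\chi^2u$ gives
\begin{equation}\label{eq:test}
A(\chi u)\le a^2\int\chi^2u^q+\int u^2|\nabla\chi|^2 .
\end{equation}
Together with the inequalities of H\"older and Sobolev, this yields
\begin{equation}\label{eq:Cacc}
a^2\int\chi^2u^q\le F_\chi^{2/d}A(\chi u),\qquad(1-F_\chi^{2/d})A(\chi u)\le\int u^2|\nabla\chi|^2 .
\end{equation}

\step{Step 2: A cutting inequality.} Let $\psi\in H^1_{\rm loc}$ with $0\le\psi\le1$ and $\int u^2|\nabla\psi|^2<\infty$. Put
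$$u_1=u\cos(\pi\psi/2),\qquad u_2=u\sin(\pi\psi/2),\qquad P_j=P(u_j).$$
We claim that for $j=1,2$,
\begin{equation}\label{eq:cut}
\min\{P_1,P_2\}\Big(1-\frac{B(u_j)}B\Big)\le C\Big(\frac1d\int u^2|\nabla\psi|^2+\int_{\{0<\psi<1\}}u^q\Big).
\end{equation}
We may assume that $j=1$ and $P_1,P_2>0$. With $Q=P_1+P_2$, we have
\begin{equation}\label{eq:IMS}
A(u_1)+A(u_2)=A+\frac{\pi^2}4\int u^2|\nabla\psi|^2,\qquad0\le P-Q\le\frac1a\int_{\{0<\psi<1\}}u^q .
\end{equation}
Let $b=1-B(u_1)/B$. For $0\le t\le1+b$ we have $tB(u_1)\le B$. So \eqref{eq:far}, applied to $\sqrt t\,u_1$ and $u_2$, gives
$$tA(u_1)+A(u_2)+\gamma B\ge a^2P^{2/d}\phi(t),\qquad\phi(t)=(t^{q/2}P_1+P_2)^{2/q}.$$
Average this over $t=0$ and $t=1+b$, with the weights $b/(1+b)$ and $1/(1+b)$. The function $\phi$ is convex, so $\phi(1+b)\ge\phi(1)+b\phi'(1)$. Moreover,
$$\phi(0)-\phi(1)+\phi'(1)=P_2Q^{-2/d}\big((Q/P_2)^{2/d}-1\big)\ge\frac2d\,Q^{-2/d}\,\frac{P_1P_2}Q .$$
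Since $Q\le P$, we arrive at
$$A(u_1)+A(u_2)+\gamma B\ge a^2\Big(Q+\frac bd\,\frac{P_1P_2}Q\Big).$$
Now \eqref{eq:cut} follows from \eqref{eq:IMS} and $A+\gamma B=a^2P$.

\step{Step 3: Half a bubble in a fixed ball.} We show that, after a translation,
\begin{equation}\label{eq:half}
\int_{|x|<R_0}u^q\ge Z/2
\end{equation}
for a universal $R_0\ge1$. Put $F(R)=Z^{-1}\int_{|x|<R}u^q$.

By \eqref{eq:sub} and $u\le1$, the function $u(x)e^{at}$ is subharmonic in $\R^{d+1}$. Translate so that the origin is a Lebesgue point with $u(0)\ge1/2$. The mean value inequality gives $\int_{|x|<1}u\ge C^{-d}\omega_d$. By Jensen's inequality, $F(1)>2^{-Ld}$ for a universal integer $L$.

Suppose that $F(R)\le2^{-k}$ with $k\ge1$. Use \eqref{eq:Cacc} with a cutoff $\chi$ that equals $1$ for $|x|\le(1-h)R$, vanishes for $|x|\ge R$, and satisfies $|\nabla\chi|\le1/(hR)$. Apply Sobolev's inequality on the left and H\"older's inequality on the right. Since $\omega_d^{2/d}\le CZ^{2/d}$, we get
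$$(1-2^{-2k/d})\,a^2F((1-h)R)^{2/q}\le Ch^{-2}F(R)^{2/q}.$$
Hence $F((1-h_k)R)\le2^{-k-1}$ for $h_k=C_1(d^{-1}+(dk)^{-1/2})\le1/2$, with a suitable $C_1$. The sum of $h_1,\dots,h_{Ld}$ is at most $C_1(L+2\sqrt L)$. Therefore $\prod_{k\le Ld}(1-h_k)\ge1/R_0$ for a universal $R_0$. If $F(R_0)\le1/2$, iteration would give $F(1)\le2^{-Ld}$. This proves \eqref{eq:half}.

\step{Step 4: Localization.} Let $G(R)=\int_{|x|>R}u^2/|x|^2$, so that $G(R)\le CZ$ by \eqref{eq:B}. We have two estimates, depending on the mass outside a ball.

First, \eqref{eq:Cacc} with $\chi=\min\{1,(|x|/R-1)_+\}$ and Hardy's inequality give
\begin{equation}\label{eq:small}
G(2R)\le\frac Cd\,G(R)\qquad\text{if}\quad\int_{|x|>R}u^q\le\frac Z2 .
\end{equation}
Second, for $R\ge R_0$ and $\ell>0$,
\begin{equation}\label{eq:large}
G(R+\ell)\le C\int_{R<|x|<R+\ell}\Big(\frac{u^2}{d\ell^2}+u^q\Big)\qquad\text{if}\quad\int_{|x|>R+\ell}u^q\ge\frac Z2 .
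\end{equation}
To see this, take $\psi=\min\{1,(|x|-R)_+/\ell\}$ in \eqref{eq:cut}. Then $P_1,P_2\ge Z/2$. The supremum of $\Phi_{u_1}$ is attained in the ball $|y|\le R+\ell$, which contains the support of $u_1$. In that ball,
$$\Phi_{u_1}=\Phi_u-\Phi_{u_2}\le B-G(R+\ell)/4 .$$
So \eqref{eq:large} follows from \eqref{eq:cut} and \eqref{eq:B}.

Let $R_1=4R_0$. We claim that
\begin{equation}\label{eq:start}
G(R_1)\le Cd^{-1/2}Z .
\end{equation}
If $\int_{|x|>2R_0}u^q\le Z/2$, this follows from \eqref{eq:small}. Otherwise take $\ell=d^{-1/2}$. The region $R_0<|x|<2R_0$ contains $\lfloor\sqrt d\rfloor$ disjoint shells of width $\ell$, and the integral of $u^2$ over this region is at most $4R_0^2B$. Applying \eqref{eq:large} to the shell with the smallest integral gives \eqref{eq:start}.

Next, let $R\ge R_1$ satisfy $64R^2G(R)\le Z/2$. We claim that
\begin{equation}\label{eq:iter}
G(8R)\le\frac Cd\,G(R).
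\end{equation}
If $\int_{|x|>4R}u^q\le Z/2$, this again follows from \eqref{eq:small}. Otherwise, take a cutoff $\chi$ supported in $R\le|x|\le8R$, equal to $1$ on $2R\le|x|\le4R$, with $|\nabla\chi|\le C/|x|$. Then $F_\chi\le64R^2G(R)/Z\le1/2$, and \eqref{eq:Cacc} gives
$$a^2\int_{2R<|x|<4R}u^q\le A(\chi u)\le Cd\,G(R).$$
Now \eqref{eq:large}, applied to the shell $2R<|x|<4R$, proves \eqref{eq:iter}.

By \eqref{eq:start} and \eqref{eq:iter}, the quantity $R^2G(R)$ decreases at least by a factor $2$ at each step along $R=8^kR_1$. Summing over $k$, we obtain
\begin{equation}\label{eq:tail}
\int_{|x|>R_1}u^2\le Cd^{-1/2}Z .
\end{equation}
Thus $m:=\int u^2$ is finite. With \eqref{eq:B} and \eqref{eq:half},
\begin{equation}\label{eq:compare}
Z\le P\le m\le CZ,\qquad cZ\le B\le CZ .
\end{equation}
In view of \eqref{eq:gB}, this proves $\gamma\le Md$.

Finally, let $\chi=\min\{1,(|x|/R_1-1)_+\}$. By Hardy's inequality, \eqref{eq:test} and \eqref{eq:tail}, we have $B(\chi u)\le Cd^{-1/2}Z$. Since $\Phi_u(y)\le B(\chi u)+m(|y|-2R_1)^{-2}$ for $|y|>2R_1$, there is a universal $R_2$ with
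\begin{equation}\label{eq:Phifar}
\Phi_u(y)\le B/2\qquad\text{for }|y|\ge R_2 .
\end{equation}

\step{Step 5: A weak Poincar\'e inequality.} Let $X$ be a random vector with density $u^2/m$. Let $W$ be an independent standard Gaussian vector and $X_t=X+\sqrt{2t}\,W$. Primes denote independent copies. We claim that
\begin{equation}\label{eq:Poinc}
\E|f(X_t)-f(X_t')|\le C\Big(\frac1d\,\E|\nabla f(X_t)|^2\Big)^{1/3}+\frac C{\sqrt d}
\end{equation}
for $0\le t\le1/d$ and all $f\in H^1_{\rm loc}$ with $0\le f\le1$.

Put $\sigma=u^{q-2}\le1$, so that $u^2=\sigma^a$. The integral of $u^2$ over $\{|x|\le R_1,\ \sigma<c_1\}$ is at most $\omega_dR_1^dc_1^a$. For a small universal $c_1$, this and \eqref{eq:tail} give
\begin{equation}\label{eq:good}
\Pr\big(|X|\le R_1,\ \sigma(X)\ge c_1\big)\ge1-Cd^{-1/2}.
\end{equation}

Consider first $t=0$, and let $K=d^{-1}\E|\nabla f(X)|^2<\infty$. For $s\in[0,1]$ and $h>0$, let $\pi_1$, $\pi_0$ and $\pi_2$ be the probabilities of
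$$f(X)\le s,\qquad s<f(X)<s+h,\qquad f(X)\ge s+h,$$
respectively. Then
\begin{equation}\label{eq:pi}
\min\{\pi_1,\pi_2\}\le C\big(Kh^{-2}+\pi_0+d^{-1/2}\big).
\end{equation}
Indeed, we may assume that $\pi_0\le1/2$ and that the left side exceeds a large multiple of $d^{-1/2}$. Take $\psi=\min\{1,(f-s)_+/h\}$ in \eqref{eq:cut}. By \eqref{eq:good}, $P_j\ge cm\pi_j$ for $j=1,2$. One of $\pi_1,\pi_2$ is at least $1/4$, say $\pi_2$. Then $\Phi_{u_2}(y)\ge(R_1+R_2)^{-2}m/8\ge cB$ for $|y|\le R_2$. Together with \eqref{eq:Phifar}, this gives $B(u_1)\le(1-c)B$. So \eqref{eq:pi} follows from \eqref{eq:cut}.

Now $\pi_1(1-\pi_1)\le\min\{\pi_1,\pi_2\}+\pi_0$. Also
$$\int_0^1\pi_1(1-\pi_1)\d s=\frac12\E|f(X)-f(X')|,\qquad\int_0^1\pi_0\d s\le h .$$
Integrating \eqref{eq:pi} and optimizing over $h$ proves \eqref{eq:Poinc} for $t=0$.

For $0<t\le1/d$, apply the case $t=0$ to $f(\cdot+\sqrt{2t}\,W)$ with $W$ fixed, and average over $W$. It remains to bound $\E|f(X'+\sqrt{2t}\,W)-f(X'+\sqrt{2t}\,W')|$. By the Gaussian Poincar\'e inequality this is at most $(4t\,\E|\nabla f(X_t)|^2)^{1/2}$. It is also at most $1$, so \eqref{eq:Poinc} follows.

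As a first application, take $f=\max\{\sigma,\delta\}$ and let $\delta\to0$. Since $\E|\nabla f(X)|^2\le(q-2)^2A/m\le4$, we get
\begin{equation}\label{eq:var}
\E\sigma^2-(\E\sigma)^2\le Cd^{-1/3}.
\end{equation}
Here and below $\sigma$ is evaluated at $X$. Note that $\E\sigma=P/m\ge c$.

\step{Step 6: Comparison with the heat flow.} Let $p_t=e^{t\Delta}u^2\le1$, so that $X_t$ has density $p_t/m$. Put $A_t=A(\sqrt{p_t})$ and $P_t=P(\sqrt{p_t})$. The functionals $A$, $B$ and $P$ are translation invariant and convex in $u^2$, so none of them increases under the flow. Since $p_t\to u^2$ in $L^1$, it follows that $\sqrt{p_t}\to u$ in $H^1$ as $t\to0$. By \eqref{eq:lin},
$$A_t+\gamma B\ge a^2P^{2/d}P_t^{2/q}\ge a^2P_t,\qquad\text{that is,}\qquad A-A_t\le a^2(P-P_t).$$
For $t>0$ we have
$$-\frac{\d A_t}{\d t}=\frac m2\,\E|\nabla^2\log p_t(X_t)|^2,\qquad-\frac{\d P_t}{\d t}=\frac{2q}a\int p_t^{1/a}|\nabla\sqrt{p_t}|^2,$$
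where matrices carry the Hilbert--Schmidt norm. The first identity is the classical formula for the dissipation of Fisher information; see \cite{Villani}. The integrations by parts are justified because each $(\partial^\alpha p_t/p_t)(X_t)$ is a conditional expectation of a polynomial in $W$, and so has finite moments of all orders.

Testing \eqref{eq:sub} with $u^{q-1}$, we find
$$-\lim_{t\to0}\frac{\d P_t}{\d t}=\frac{2q}a\int\sigma|\nabla u|^2\le\frac{2qa}{q-1}\int\sigma^2u^2\le4am\,\E\sigma^2 .$$
Together with \eqref{eq:gB}, this shows that we can fix $t\in(0,1/d]$ with
\begin{equation}\label{eq:Hess}
\E|\nabla^2\log p_t(X_t)|^2\le8a^3\,\E\sigma^2+1,\qquad A_t\ge\Big(1-\frac5d\Big)a^2m\,\E\sigma .
\end{equation}
Let $\kappa=4A_t/(dm)$. Then $cd\le\kappa\le d$, and
$$-\E\,\Delta\log p_t(X_t)=\E|\nabla\log p_t(X_t)|^2=d\kappa,\qquad d\kappa^2\ge\Big(1-\frac Cd\Big)8a^3(\E\sigma)^2 .$$
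So the Hessian bound in \eqref{eq:Hess} almost equals the contribution of the trace. More precisely, the map $Y(x)=x+\kappa^{-1}\nabla\log p_t(x)$ satisfies, by \eqref{eq:var},
\begin{equation}\label{eq:Y}
\E|\nabla Y(X_t)|^2=\kappa^{-2}\big(\E|\nabla^2\log p_t(X_t)|^2-d\kappa^2\big)\le Cd^{2/3}.
\end{equation}

\step{Step 7: Choice of the centre.} Let $\delta=d^{-1/12}$. Apply \eqref{eq:Poinc} to
$$\tfrac12\big(1+\cos(\xi\cdot Y/\delta)\big)\qquad\text{and}\qquad\tfrac12\big(1+\sin(\xi\cdot Y/\delta)\big),$$
and average over a standard Gaussian vector $\xi$. Writing $Y=Y(X_t)$ and $Y'=Y(X_t')$, we obtain from \eqref{eq:Y}
$$\E\big(1-e^{-|Y-Y'|^2/2\delta^2}\big)\le\E\big|e^{i\xi\cdot Y/\delta}-e^{i\xi\cdot Y'/\delta}\big|\le Cd^{-1/18}.$$
Hence there is a $y_0\in\R^d$ such that the event $\mathcal G=\{|Y-y_0|\le\delta\}$ has probability at least $1-Cd^{-1/18}$. On this event, $|X_t-y_0|\le\delta+\kappa^{-1}|\nabla\log p_t(X_t)|$. By the Cauchy--Schwarz inequality and $\kappa\le d$,
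\begin{equation}\label{eq:Coul}
\E\frac1{|X_t-y_0|}\ge\frac{\Pr(\mathcal G)^2}{\delta+\sqrt{d/\kappa}}\ge(1-Cd^{-1/18})\sqrt{\kappa/d}\,.
\end{equation}

Since $u^2\in L^1\cap L^\infty$, the function $\Psi(y)=\int u^2/|x-y|\d x$ is $C^1$ and vanishes at infinity. Let $y_*$ be a maximum point. The equation $\nabla\Psi(y_*)=0$ is the first condition in \eqref{eq:centred} for $u(\cdot+y_*)$. The left side of \eqref{eq:Coul} is an average of values of $\Psi/m$. Using the Cauchy--Schwarz inequality once more, we conclude that
$$a^2\Phi_u(y_*)\ge\frac{a^2\Psi(y_*)^2}m\ge(1-Cd^{-1/18})\frac{4a^2}{d^2}A_t\ge(1-Cd^{-1/18})A .$$
This is the second condition in \eqref{eq:centred}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Take $M$ from Proposition \ref{prop:global} and the corresponding $\eps$ from Proposition \ref{prop:local}. Choose $d_0$ so large that both propositions apply for $d\ge d_0$, with $Cd^{-1/18}\le\eps$.

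Suppose that $u$ is an optimizer of \eqref{eq:lin} for some $\gamma>0$. Then so is $|u|$. By Proposition \ref{prop:global}, we may translate so that $|u|$ satisfies \eqref{eq:centred}. Since $N(\gamma)\le n(\gamma)$ and $\Phi_u(0)\le B(u)$, the left side of \eqref{eq:identity} is at most zero for $|u|$. By Proposition \ref{prop:local}, $|u|$ is a multiple of a dilate of $u_\eta$. In particular, $|u|$ is continuous and positive away from the origin. As $A(|u|)=A(u)$, the phase of $u$ is constant. We have shown that every optimizer has the stated form, and that
\begin{equation}\label{eq:attained}
\text{an optimizer exists if and only if }N(\gamma)=n(\gamma).
\end{equation}

The function $n$ is convex, so $\bar n(\gamma_1+\gamma_2)\le\bar n(\gamma_1)+\bar n(\gamma_2)$. We prove $N(\gamma)\ge\bar n(\gamma)$ by induction on $\lfloor N(\gamma)\rfloor$. If $\gamma=0$ or an optimizer exists, then $N(\gamma)=n(\gamma)\ge\bar n(\gamma)$. Otherwise Lemma \ref{lem:cc}(i) gives $N(\gamma)\ge N(\gamma_1)+N(\gamma_2)$. Here $N(\gamma_j)\le N(\gamma)-1$, so the induction hypothesis yields
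$$N(\gamma)\ge\bar n(\gamma_1)+\bar n(\gamma_2)\ge\bar n(\gamma).$$
Together with \eqref{eq:upper}, this is \eqref{eq:Sgamma}.

Finally, $k\mapsto k\,n(\gamma/k)$ is convex. Hence $\bar n(\gamma)=n(\gamma)$ if and only if $n(\gamma)\le2n(\gamma/2)$, which means $\gamma\le\gamma_c$. The assertion on existence now follows from \eqref{eq:attained}.\qed

\subsection{Proof of Theorem \ref{thm:1}}
Since $1-\theta\le2/d$, for all $\gamma>0$ and $k\in\N$ we have
$$\gamma^{\theta-1}\big(k\,n(\gamma/k)\big)^{2/d}\ge(\gamma/k)^{\theta-1}n(\gamma/k)^{2/d}\ge\gamma_\theta^{\theta-1}n(\gamma_\theta)^{2/d}.$$
By \eqref{eq:AMGM}, \eqref{eq:Ctheta} and Theorem \ref{thm:2}, the inequality \eqref{eq:main} holds with $C=C_{d,\theta}$. By Section \ref{sec:radial}, $u_{\eta_\theta}$ gives equality.

Conversely, suppose that $u\neq0$ gives equality. Then $u$ is an optimizer of \eqref{eq:lin} for the $\gamma$ that attains the minimum in \eqref{eq:AMGM}. By Theorem \ref{thm:2}, $u$ is radial about some point, and the classification in Section \ref{sec:radial} applies.\qed

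\subsection{Proof of Theorem \ref{thm:3}}
Now $d=q=4$ and $a=1$. Let $\gamma=\gamma_\theta$ and $\eta=\eta_\theta$. The assumption on $\theta$ means that $8/3<\eta^2\le3$. By \eqref{eq:AMGM}, \eqref{eq:Ctheta} and Lemma \ref{lem:cc}(ii), it suffices to show that $S(\gamma)<S_4\,n(\gamma)^{1/2}$.

\step{Step 1: Fixed centre.} We use a second variation argument as in \cite{CW,FS}, with a harmonic of degree two. Let $u$ be the multiple of $u_\eta$ that corresponds in \eqref{eq:uvw} to
$$v(s)=\frac{\sqrt2\,\eta}{\cosh(\eta s)},\qquad-v''+\eta^2v=v^3 .$$
The function $\omega_1\omega_2$ on $\mathbb S^3$ is even and has Laplace eigenvalue $8$. The operator $-\partial_s^2+8+\eta^2-3v^2$ has the eigenfunction $\cosh^{-2}(\eta s)$, with eigenvalue $8-3\eta^2<0$. So its quadratic form is negative at some real $\varphi\in C_c^\infty(\R)$. Let $u^\eps$ correspond to $v+\eps\varphi(s)\omega_1\omega_2$. The first order terms vanish, and for small $\eps>0$ we get
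\begin{equation}\label{eq:gain}
\frac{A(u^\eps)+\gamma\Phi_{u^\eps}(0)}{P(u^\eps)^{1/2}}\le S_4\,n(\gamma)^{1/2}-c\,\eps^2 .
\end{equation}

\step{Step 2: The supremum over centres.} The function $(u^\eps)^2-u^2$ is even, bounded by $C\eps$, and supported in a fixed compact set not containing the origin. Hence $\Phi_{u^\eps}-\Phi_u$ differs from its value at $0$ by at most $C\eps\rho^2$, where $\rho=\min\{1,|y|\}$. On the other hand, $u^2$ is comparable to $|x|^{2\eta-2}$ near the origin. By Newton's theorem in $\R^4$,
$$\Phi_u(0)-\Phi_u(y)=\int_{|x|<|y|}u^2\big(|x|^{-2}-|y|^{-2}\big)\d x\ge c\rho^{2\eta}.$$
Since $1<\eta<2$, it follows that
$$B(u^\eps)-\Phi_{u^\eps}(0)\le\sup_{0\le\rho\le1}\big(C\eps\rho^2-c\rho^{2\eta}\big)\le C\eps^{\eta/(\eta-1)}=o(\eps^2).$$
So the gain in \eqref{eq:gain} persists when $\Phi_{u^\eps}(0)$ is replaced by $B(u^\eps)$.\qed

\end{document}
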